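# Duality in constructive higher presheaf models: a short proof by generic points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coquand, Höfer and Sattler constructed presheaf models of homotopy type theory in which the generic model of an algebraic theory satisfies Blechschmidt's duality axiom. Their metatheory is constructive and predicative. We give a shorter proof, for the same models and in the same generality, including the construction of the models. One elimination lemma handles the coherence problems, and duality follows from the equation that defines the generic point of a spectrum.

## 1. Introduction

**Known results.** Let $G$ be the generic model of an algebraic theory. The duality axiom says that evaluation $A\to G^{\operatorname{Spec}A}$ is invertible for suitably presented $G$-algebras $A$. For 1-toposes it is due to Blechschmidt [B], with precursors in work of Kock [K]. It underlies the synthetic algebraic geometry of Cherubini, Coquand and Hutzler [CCH].

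Shulman [S] interpreted homotopy type theory (HoTT) in higher toposes, using classical logic. Coquand, Ruch and Sattler [CRS] gave constructive models over ordinary categories, using the cobar modality. The constructive model in [CCH] had a gap, which was reported in [CHS0] and repaired there for special base rings. The general result, Theorems A and B below, is due to Coquand, Höfer and Sattler [CHS]. I know of no other proof of it.

**What is new.** We simplify the proof in three ways.

1. *Duality.* In [CHS, §6.4], the type of presentations, the presented algebra and the spectrum receive three levelwise descriptions. Each is natural up to homotopy, and the last two lie over the first. The proof then uses base-change pushouts in the site and traces the evaluation map through these identifications. We keep only the fact that a presented algebra is presented at each level. We replace the rest by one map, $(f,s)\mapsto(a\mapsto s(a\cdot f))$, which mentions no presentation and commutes strictly with restriction (Lemma 9).
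2. *Coherence.* One elimination principle (Lemma 3) replaces both the homotopical Yoneda equivalence of [CHS, Appendix A] and the construction of $G$ through weak products in the site [CHS, §6.2].
3. *The model.* We write the cobar construction as functions on words. A single homotopy then proves both its idempotence and that its unit is a levelwise equivalence.

**What is borrowed.** The cobar construction, and the ideas of the induction and the homotopy in §3, come from [CRS]. The strict site, the composite modality $DT$, Lemmas 4 and 5, and the adjunction argument for Lemma 8 come from [CHS]. Representability of spectra is the idea behind the 1-topos proofs [B, CCH]. We prove all of these that we use. We assume only basic HoTT and the general facts (F1) and (F2) below.

## 2. Setting and statements

### Cubical models and modalities

The metatheory is constructive and predicative, with a hierarchy of universes. "Small" refers to the first universe. We write $=$ for strict equality and $a\simeq b$ for the type of paths. Within a model of HoTT, "set" and "proposition" have their homotopical meanings.

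Let $\mathsf{cSet}$ be presheaves on a small category, with an interval $\mathbb I$ and a classifier $\Phi$ of levelwise decidable cofibrations satisfying the axioms of [OP]. As in [CHS], $\mathbb I$ has connections and $\mathbb I\times-$ preserves representables. We reason in the extensional internal language of $\mathsf{cSet}$. A *family* is any dependent type of that language. Contexts need not be fibrant.

An *extension structure* on a family extends each partial element, given on a cofibration, to a total element. For a family $A$ over $\Gamma$ and $e\in\{0,1\}$, put
$$\mathrm{Fill}_e(A)(\gamma,a)=\Big\{\alpha:\prod_{i:\mathbb I}A(\gamma_i)\ \Big|\ \alpha_e=a\Big\}\qquad(\gamma:\mathbb I\to\Gamma,\ \ a:A(\gamma_e)).$$
The family $A$ is *fibrant* when both of these families are equipped with extension structures.

**(F1)** [CCHM, OP, LOPS, CHM]. Fibrant families form a model of HoTT with univalent universes and higher inductive types. A fibrant family is contractible if and only if it has an extension structure. For fibrancy it suffices to give *composition*, that is, the value of a filler at the opposite endpoint. These last two facts, and closure under sums and path types, are proved internally and so hold with parameters.

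A *lex operation* $\bigcirc$ is a strict functor on families, together with an action $\tilde\bigcirc$ on dependent families, that commutes with substitution, respects universes, and preserves $1$ and $\Sigma$ up to isomorphism. It has a natural unit $\eta$. It is a *descent data operation* if it lifts to fibrant families and both $\bigcirc\eta_A$ and $\eta_{\bigcirc A}$ are equivalences for fibrant $A$. A fibrant $A$ is *$\bigcirc$-modal* if $\eta_A$ is an equivalence.

**(F2)** [CRS, RSS]. A descent data operation is a lex modality. A fibrant $A$ is modal as soon as $\eta_A$ has a left homotopy inverse. The modal types form a model of HoTT with univalent universes and with the same contexts, sums, products and paths. Its natural numbers, truncations and quotients are obtained by applying $\bigcirc$.

The condition $\bigcirc\eta\sim\eta_\bigcirc$ used in [CRS] follows from our definition. Indeed, if $u,v:\bigcirc A\to B$ agree on $\eta_A$ and $B$ is modal, then $\bigcirc u\sim\bigcirc v$, so $\eta u\sim\eta v$, so $u\sim v$.

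Fix a descent data operation $T$ on $\mathsf{cSet}$, with unit $\theta$. Its model $\mathcal B$ is the *base model*, and its modal types are the *base types*.

### Presheaves

Let $C$ be a small category internal to $\mathsf{cSet}$. A presheaf $\Gamma$ consists of types $\Gamma(x)$ for $x:C_0$, with strictly functorial restrictions $\gamma\mapsto\gamma f$. A family $A$ over $\Gamma$ consists of types $A(\gamma)$, with strictly functorial restrictions $a\mapsto a\cdot f\in A(\gamma f)$. Forgetting the restrictions gives a family $|A|$ over the cubical set $|\Gamma|=\sum_x\Gamma(x)$. Statements about "every $\gamma$" are made internally, in the context $|\Gamma|$.

Write $\Delta$ for constant presheaves. Externally, presheaves on $C$ are ordinary presheaves on its Grothendieck construction, and $\Delta\mathbb I,\Delta\Phi$ again satisfy our hypotheses. The axioms hold stage by stage, and the product of the interval with the representable at $(I,x)$ is represented by $I\times\mathbb I$ with the restriction of $x$. So (F1) and (F2) apply to presheaves.

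In presheaves, sections, homotopies, extension structures and fillers are given at each stage $x$ and must commute with restriction. Dropping this last requirement gives the *levelwise* notions. Sums and path types are computed levelwise. For $\gamma\in\Gamma(x)$, an element of $(\prod_SP)(\gamma)$ is a function
$$u(f,s)\in P(\gamma f,s)\qquad(f:y\to x,\ \ s\in S(\gamma f))\tag{1}$$
that commutes with restriction. Call $S$ *constant* if its restriction maps are identities. In that case $u$ is freely determined by $u(\mathrm{id},-)$. Thus **products over constant families are computed levelwise**.

Since $T$ is a strict functor, the formula $(TA)(\gamma)=T(A(\gamma))$, and the same formula for $\tilde T$, define a lex operation on presheaves. It need not preserve fibrancy.

> **Theorem A.**
> 1. For every $C$ there is a descent data operation $D$ on presheaves such that levelwise equivalences between $D$-modal types are equivalences.
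> 2. Suppose that $C(y,x)$ is fibrant over $C_0\times C_0$. Then $L=DT$ is a descent data operation. A fibrant $A$ is $L$-modal if and only if it is $D$-modal and $|A|$ is a base type.
> 3. In the resulting model $\mathcal M$ of $L$-modal types, propositional truncations and surjections are computed levelwise in $\mathcal B$. If $\mathcal B$ satisfies dependent choice, so does $\mathcal M$.

### Algebras

Fix a single-sorted finitary equational theory whose operations and equations are indexed by small fibrant cubical sets. It lifts to presheaves through $\Delta$. A *model* of the theory, in $\mathcal B$ or $\mathcal M$, is a set with operations satisfying the equations up to paths. An *$M$-algebra* is a model with a homomorphism from $M$. Free algebras and their quotients exist: form quotients of term algebras in the cubical model, then apply the modality, which preserves sets and finite products.

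Let $\kappa$ be a small universe of projective sets in $\mathcal B$ that contains the finite sets and is closed under $\Sigma$. Here $S$ is *projective* if $\prod_S\|P\|\to\|\prod_SP\|$ for every family $P$. A model or algebra is *$\kappa$-presentable* if it merely has a presentation with generators and relations indexed by members of $\kappa$. In $\mathcal M$, we interpret $\kappa$ as the universe $D\Delta\kappa$ with decoding $\tilde D\Delta\mathrm{El}$.

Let $(M_x)_{x:C_0}$ be a family of small $\kappa$-presentable models in $\mathcal B$, indexed by a small base type, such that every $\kappa$-presentable model is merely isomorphic to some $M_x$. One may take the objects used in [CHS], or simply the type of presentations.

An arrow $y\to x$ of the *site* $C$ is a function $h:M_x\to M_y$ together with functions
$$(o(u)\simeq v)\longrightarrow(o(hu)\simeq hv)\tag{2}$$
for all $n$-ary operations $o$ and all $u:M_x^n$ and $v:M_x$. Arrows compose as functions, so $C$ is a strict category. Its hom types are base types. Contracting the singleton $\sum_v o(u)\simeq v$ shows that $C(y,x)$ is equivalent to $\operatorname{Hom}(M_x,M_y)$.

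> **Theorem B.** Over this site, $\mathcal M$ contains a model $G$ with isomorphisms $M_x\to G(x)$ in $\mathcal B$, natural in $x$, for which the following holds internally to $\mathcal M$. For every $\kappa$-presentable $G$-algebra $A$, with $\operatorname{Spec}A=\operatorname{Hom}_G(A,G)$:
> 1. $\operatorname{Spec}A$ is projective.
> 2. Evaluation $A\to G^{\operatorname{Spec}A}$ is an equivalence.
> 3. The constant map $\mathsf N\to\mathsf N^{\operatorname{Spec}A}$ is an equivalence, where $\mathsf N$ is the type of natural numbers.

These are Axioms 1–3 of [CHS]. We prove them in arbitrary contexts and at every universe level. Taking the generic context at each level gives witnesses that are stable under substitution.

## 3. The cobar modality

In this section $C$ is arbitrary. A *word* $w:z\to x$ is a string
$$w=f_0\,[i_1]\,f_1\cdots[i_n]\,f_n\qquad(n\ge0,\ \ i_k:\mathbb I)$$
of composable arrows separated by weights, with composite $\bar w=f_0\cdots f_n:z\to x$. We concatenate words by composing the two adjacent arrows, and we omit identities from the notation. A word is *full* if $i_1=1\vee\dots\vee i_n=1$. A concatenation with a full factor is full, and deleting a bracket $[0]$ does not affect fullness.

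Let $D\Gamma(x)$ consist of the functions $d$ that assign an element $d(w)\in\Gamma(z)$ to each full word $w:z\to x$ and satisfy
$$d(wg)=d(w)\cdot g\quad\text{for arrows }g,\qquad\qquad d(v[0]v')=d(vv').\tag{3}$$
Restriction is given by $(d\cdot f)(w)=d(fw)$. The unit $\tau:\Gamma\to D\Gamma$ is $\tau(\gamma)(w)=\gamma\bar w$.

For $A$ over $\Gamma$, let $\hat DA(d)$ consist of the functions $a(w)\in A(d(w))$ satisfying (3). Then $D1\cong1$ and $D(\Gamma.A)\cong D\Gamma.\hat DA$. We therefore get a lex operation
$$DA(\gamma)=\hat DA(\tau\gamma),\qquad \tilde DB(\gamma,a)=\hat DB(\tau\gamma,a),\qquad \tau_A(a)(w)=a\cdot\bar w.$$
The constructions in the next two lemmas commute with substitution in $\Gamma$.

**Lemma 1.** *If $A$ has a levelwise extension structure, then $\hat DA$ has an extension structure. If $A$ is levelwise fibrant, then $\hat DA$ is fibrant.*

*Proof.* Let $u\in\hat DA(d)$ be given on a cofibration $\varphi$. We define $a(w)$, satisfying (3) and equal to $u(w)$ on $\varphi$, by recursion on the number $n$ of brackets. No word with $n=0$ is full.

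Suppose first that $w$ ends in an identity arrow. Then $a(w)$ is prescribed on the cofibration
$$\varphi\vee i_1=0\vee\dots\vee i_n=0.$$
On $\varphi$ it must be $u(w)$. On $i_k=0$ it must be the value at the word with the $k$th bracket deleted. These prescriptions are compatible by the induction hypothesis: two deletions commute, and all the values equal $u(w)$ on $\varphi$. Define $a(w)$ by the extension structure of $A(d(w))$.

Every full word is uniquely $wg$ with $w$ as above. Put $a(wg)=a(w)\cdot g$. Deletion commutes with multiplication by $g$, so (3) and agreement with $u$ are preserved.

By induction, the element built from $(d\cdot f,u\cdot f)$ has value $a(fw)$ at $w$, since both recursions extend the same partial element of $A(d(fw))$. So the construction commutes with restriction.

For the second claim, apply the first to $\mathrm{Fill}_e(A)$. Exchanging the arguments $w$ and $i$ identifies $\hat D(\mathrm{Fill}_eA)$ with $\mathrm{Fill}_e(\hat DA)$. ∎

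**Lemma 2.** *Let $A$ and $B$ be levelwise fibrant.*

1. *If $m:A\to B$ is a levelwise equivalence, then $Dm$ is an equivalence.*
2. *$\tau_A$ is a levelwise equivalence.*
3. *$D\tau_A$ and $\tau_{DA}$ are equivalences.*

*Proof.* The family $\mathrm{fib}_m$ of homotopy fibres has a levelwise extension structure. Exchanging arguments identifies $\mathrm{fib}_{Dm}$ with $\tilde D(\mathrm{fib}_m)$, which has an extension structure by Lemma 1. This proves part 1.

For $t:\mathbb I$, let $t\wedge w$ be the word obtained by replacing each weight $i$ by $t\wedge i$. For $a\in DA(\gamma)$ and composable full words $v,w$, we have two paths in $t$:
$$a(\bar v\,w)\ \xrightarrow{\ a((t\wedge v)\,w)\ }\ a(vw)\ \xleftarrow{\ a(v\,(t\wedge w))\ }\ a(v)\cdot\bar w.\tag{4}$$
Both are defined, because one factor stays full. For each $t$, both expressions satisfy (3) in $w$, and so give elements of $DA(\gamma\bar v)$. These elements satisfy (3) in $v$, and the construction commutes with restriction of $a$. Hence (4) gives a homotopy $\tau_{DA}\sim D\tau_A$ into the fibrant family $DDA$.

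Setting $v=[1]$ in (4) gives a path from $a$ to $\tau_A(a([1]))$. Also $\tau_A(b)([1])=b$. This proves part 2. By part 1, $D\tau_A$ is an equivalence, and hence so is the homotopic map $\tau_{DA}$. ∎

**Proof of Theorem A(1).** By Lemmas 1 and 2, $D$ is a descent data operation. If $m$ is a levelwise equivalence between $D$-modal types, then $Dm$ is an equivalence. So is $m$, because $\tau m=Dm\circ\tau$. ∎

The next lemma lets us use data that are unique at each level as if they had been chosen naturally.

**Lemma 3 (elimination).** *Let $K$ be levelwise fibrant and levelwise contractible, let $P$ be $D$-modal, and let $m:K\to P$ be a map. Then $P$ has a section $s$ with $m(k)\simeq s$ for all $k:K$. In particular, a $D$-modal proposition that holds levelwise holds.*

*Proof.* By Lemma 2(1), $DK$ is contractible, say with centre $c$. Let $r$ be an inverse of $\tau_P$, and put $s=r(Dm(c))$. Then
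$$m(k)\simeq r(\tau(mk))=r(Dm(\tau k))\simeq s.$$
For the last claim, take $K=P$. ∎

## 4. The model $\mathcal M$

From now on $C(y,x)$ is fibrant over $C_0\times C_0$.

**Lemma 4.** *$A$ is levelwise fibrant if and only if $|A|$ is fibrant over $|\Gamma|$.*

*Proof.* The "if" direction is immediate. For the converse, take a composition problem $a_i$ over a path $(x_i,\gamma_i)$ in $|\Gamma|$, with target endpoint $e$. Filling from the identity gives arrows $f_i:x_e\to x_i$ with $f_e=\mathrm{id}$. Then $a_i\cdot f_i$ is a composition problem over the path $\gamma_if_i$, at the fixed stage $x_e$. Its solution solves the original problem, because $f_e=\mathrm{id}$. The construction commutes with substitution in $\Gamma$. ∎

**Proof of Theorem A(2).** The lex operation $L=DT$ has unit
$$\pi_A=\tau_{TA}\circ\theta_A=D\theta_A\circ\tau_A.$$
By Lemma 4, $T$ and $\tilde T$ preserve levelwise fibrancy. So $L$ and $\tilde L$ preserve fibrancy, by Lemma 1. By Lemma 2, $LA$ is $D$-modal and $\tau:T|A|\to|LA|$ is an equivalence. Thus
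$$|\pi_A|:|A|\to|LA|\ \text{ is a reflection of }|A|\text{ into base types}.\tag{5}$$

If $A$ is $D$-modal and $|A|$ is a base type, then $\tau_A$ and $D\theta_A$ are equivalences, and so is $\pi_A$. Conversely, if $\pi_A$ is an equivalence, then $A$ inherits both properties from $LA$. This proves the characterization, and shows that $\pi_{LA}$ is an equivalence. Finally, $T\pi_A$ is a levelwise equivalence by (5), so $L\pi_A$ is an equivalence by Lemma 2(1). ∎

From now on "modal" means $L$-modal.

**Lemma 5.** *For each base type $B$ over $|\Gamma|$ there is a modal type $RB$ over $\Gamma$ such that maps $|A|\to B$ correspond bijectively to maps $A\to RB$, naturally in $A$. The same holds for homotopies. If $B$ is a proposition or a set, so is $RB$.*

*Proof.* For $\gamma\in\Gamma(x)$, put
$$RB(\gamma)=\prod_{y}\prod_{f:y\to x}B(\gamma f),\qquad(b\cdot g)(f)=b(gf).$$
The transpose of $k:|A|\to B$ is $a\mapsto(f\mapsto k(a\cdot f))$. The inverse operation is composition with $\varepsilon(b)=b(\mathrm{id})$. Fillers and paths in $RB$ are constructed coordinate by coordinate. They commute with restriction, which only reindexes the coordinates. This proves everything except modality.

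By (5), $\varepsilon:|RB|\to B$ extends along $|\pi_{RB}|$ up to homotopy. The transpose of the extension is a left homotopy inverse of $\pi_{RB}$. So $RB$ is modal by (F2). ∎

**Proof of Theorem A(3).** Let $A$ be modal and let $P=\|A\|$ be its truncation in $\mathcal M$. Since $|P|$ is a base proposition, the map $|A|\to|P|$ factors through the base truncation $Q$ of $|A|$. Conversely, the transpose $A\to RQ$ factors through $P$, which gives $|P|\to Q$. So truncations are levelwise. Homotopy fibres are levelwise too, so by Lemma 3 a map is surjective exactly when it is levelwise surjective.

Dependent choice says that, for a tower of surjections $f_n:A_{n+1}\to A_n$, the projection
$$\sum_{u:\prod_nA_n}\ \prod_n f_n(u_{n+1})\simeq u_n\ \longrightarrow\ A_0$$
is surjective. The natural numbers of $\mathcal B$ and $\mathcal M$ are the reflections of $\mathbb N$ and $\Delta\mathbb N$, and the universes of modal types are modal. By modal induction we may therefore index the towers and products by $\mathbb N$ and $\Delta\mathbb N$. The displayed map is then computed levelwise, and surjectivity is levelwise. ∎

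## 5. Generic points

From now on $C$ is the site of Theorem B. Let $S$ be modal over $\Gamma$. For $\gamma\in\Gamma(x)$, put
$$S_\gamma(y)=\sum_{f:y\to x}S(\gamma f).$$
A *generic point* of $S$ over $\gamma$ is an object $x'$ with a pair $(p,q)\in S_\gamma(x')$ such that
$$C(y,x')\to S_\gamma(y),\qquad g\mapsto(pg,\ q\cdot g)\tag{6}$$
is an equivalence for every $y$. Generic points form a base type over $|\Gamma|$, and this type is stable under substitution in $\Gamma$.

**Lemma 6.** *Let $P$ be modal over $\Gamma.S$. From a generic point $(p,q)$ over $\gamma$ and an element $b\in P(\gamma p,q)$, one obtains an element of $(\prod_SP)(\gamma)$.*

*Proof.* Let $\Xi$ be the cubical set of all the data $\xi=(x,\gamma,x',p,q,b)$, including the witness of genericity. Define a presheaf
$$\Theta(y)=\sum_{\xi:\Xi}S_\gamma(y),$$
whose restrictions leave $\xi$ fixed. It maps to $\Gamma.S$ by $(\xi,f,s)\mapsto(\gamma f,s)$. By (1), we need exactly a section of $P$ over $\Theta$.

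Let $K(\xi,f,s)$ be the homotopy fibre of (6) at $(f,s)$. Since (6) commutes strictly with restriction, $K$ is a family over $\Theta$. It is levelwise fibrant and levelwise contractible.

An element of $K$ is an arrow $g$ with a path from $(pg,q\cdot g)$ to $(f,s)$. Transporting $b\cdot g$ along this path gives an element of $P(\gamma f,s)$. Transport in the fibrant family $P$ commutes with restriction, so this defines a map $K\to P$. Lemma 3 gives the section. ∎

**Lemma 7.**

1. *If $S$ merely has a generic point over every $\gamma$, then $S$ is projective.*
2. *Let $m:Z\to Y^S$ be a map, with $Z$ and $Y$ modal, and let $(p,q)$ be generic over $\gamma$. If $z\mapsto m(z)(p,q)$ is an equivalence $Z(\gamma)\to Y(\gamma p)$, then $m:Z(\gamma)\to(Y^S)(\gamma)$ is an equivalence.*

*Proof.* For part 1, the hypothesis is stable under substitution, so we may assume that $P$ and $h:\prod_S\|P\|$ are given over $\Gamma$. By Lemma 3 and Theorem A(3), it suffices to show that each $(\prod_SP)(\gamma)$ is merely inhabited. Take a generic point $(p,q)$. By Theorem A(3), the value $h(p,q)$ shows that $P(\gamma p,q)$ is merely inhabited. Apply Lemma 6.

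For part 2, write $\mathrm{at}(u)=u(p,q)$. Apply Lemma 6 to the family $u(s)\simeq v(s)$ in the context $\Gamma,\ u,v:Y^S$. Together with function extensionality, it shows that $\mathrm{at}(u)\simeq\mathrm{at}(v)$ implies $u\simeq v$.

Let $k$ be an inverse of $\mathrm{at}\circ m$. Then $k\circ\mathrm{at}$ is a left inverse of $m$. It is also a right inverse, because $\mathrm{at}(m(k(\mathrm{at}\,u)))\simeq\mathrm{at}(u)$. ∎

## 6. Proof of Theorem B

### The generic model

The carriers $G_0(x)=M_x$ form a strict presheaf. Put $G=DG_0$. By Lemma 2, $\tau:M_x\to G(x)$ is an equivalence, so $G$ is modal by Theorem A(2). The type of paths between two parallel paths of $G$ is modal and levelwise contractible. Hence $G$ is a set, by Lemma 3.

In the context of an $n$-ary operation $o$ and a tuple $a:G^n$, consider at stage $x$ the type
$$K=\sum_{u:M_x^n}\ \sum_{v:M_x}(\tau u\simeq a)\times(o(u)\simeq v).$$
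The functions (2) make $K$ a family with strictly functorial restrictions. It is levelwise fibrant and levelwise contractible, and it maps to $G$ by $\tau v$. Lemma 3 gives an operation $o_G:G^n\to G$ with $o_G(\tau u)\simeq\tau(o(u))$.

The equations of the theory are modal propositions that hold levelwise, so they hold. Thus $G$ is a model, and $\tau:M_x\to G(x)$ is a natural isomorphism of models in $\mathcal B$. In particular,
$$C(y,x)\to\operatorname{Hom}(G(x),G(y)),\qquad f\mapsto(-\cdot f)\quad\text{is an equivalence.}\tag{7}$$

### Reduction to constant generators and relations

The three assertions are modal propositions, so we may assume that a presentation of $A$ is given. By modal induction along $\tau:\Delta\kappa\to D\Delta\kappa$, we may assume that its index types are $DX$ and $DE$, where $X$ and $E$ are constant families with fibres in $\kappa$. Algebras and their path types are modal, so we may equally index by $X$ and $E$.

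We thus have, in some context $\Gamma$:

- a free $G$-algebra $F$ on generators $\iota:X\to F$;
- two maps $\lambda,\rho:E\to F$;
- the quotient $c:F\to A$ by the relations $\lambda(k)\simeq\rho(k)$.

Put $S=\operatorname{Spec}A$.

**Lemma 8.** *For $\gamma\in\Gamma(x)$, the $G(x)$-algebra $F(\gamma)$ is free on $X(\gamma)$, and $A(\gamma)$ is its quotient by the relations $\lambda(k)\simeq\rho(k)$ for $k:E(\gamma)$. Moreover, $A(\gamma)$ is a $\kappa$-presentable model.*

*Proof.* Let $B$ be a $|G|$-algebra in $\mathcal B$ over $|\Gamma|$. Coordinatewise operations and the transposed structure map make $RB$ a $G$-algebra. Restrictions commute with operations, so Lemma 5 matches algebra homomorphisms $|F|\to B$ with algebra homomorphisms $F\to RB$. Up to homotopy, the latter correspond to maps $X\to RB$, hence to maps $|X|\to B$.

So $|F|$ has, over $|\Gamma|$, the same universal property as the free $|G|$-algebra on $|X|$ in $\mathcal B$. The two are therefore isomorphic, compatibly with the generators. In the same way, homomorphisms $|A|\to B$ correspond to homomorphisms $|F|\to B$ that equate $\lambda$ and $\rho$. This identifies $|A|$ with the quotient.

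For the last claim, take a $\kappa$-presentation $\langle X_0\mid E_0\rangle$ of $G(x)$. Then $F(\gamma)$ has the presentation $\langle X_0+X(\gamma)\mid E_0\rangle$. Since $E(\gamma)$ is projective, $\lambda$ and $\rho$ merely lift to the free model on $X_0+X(\gamma)$. This presents $A(\gamma)$ as $\langle X_0+X(\gamma)\mid E_0+E(\gamma)\rangle$, and $\kappa$ is closed under binary sums. ∎

### The comparison map

Evaluation $S\times A\to G$ is a map of families. So each $s\in S(\gamma)$ acts as an algebra homomorphism on $A(\gamma)$, and
$$(s\cdot g)(a\cdot g)=s(a)\cdot g.\tag{8}$$

**Lemma 9.** *For every $\gamma\in\Gamma(x)$ and every $y$, the following map is an equivalence:*
$$\Psi:S_\gamma(y)\to\operatorname{Hom}(A(\gamma),G(y)),\qquad\Psi(f,s)(a)=s(a\cdot f).$$

*Proof.* The map $\Psi$ lies over the equivalence (7), through the first projection on the left and restriction to $G(x)$ on the right. So it suffices to fix $f:y\to x$, regard $G(y)$ as a $G(x)$-algebra through $f$, and show that
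$$\psi_A:(\operatorname{Spec}A)(\gamma f)\to\operatorname{Hom}_{G(x)}(A(\gamma),G(y)),\qquad s\mapsto s(-\cdot f)$$
is an equivalence.

Consider first the corresponding map $\psi_F$ for the free algebra. Restriction to generators identifies both its source and its target with $G(y)^{X(\gamma)}$. For the source, this is the equivalence $\operatorname{Spec}F\to G^X$, where the product is levelwise because $X$ is constant. For the target, it is Lemma 8. The map $\psi_F$ commutes with these identifications because $\iota$ commutes with restriction. So $\psi_F$ is an equivalence.

Next use the universal property of $c$ in $\mathcal M$. Since $E$ is constant, composition with $c$ identifies the source of $\psi_A$ with the subtype of those $s\in(\operatorname{Spec}F)(\gamma f)$ for which
$$\prod_{k:E(\gamma)}s(\lambda(k)\cdot f)\simeq s(\rho(k)\cdot f).$$
By Lemma 8, it identifies the target with the subtype of those $h\in\operatorname{Hom}_{G(x)}(F(\gamma),G(y))$ for which
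$$\prod_{k:E(\gamma)}h(\lambda(k))\simeq h(\rho(k)).$$
For $h=\psi_F(s)$ these conditions are identical. Since $c$ commutes with restriction, $\psi_A$ is the equivalence that $\psi_F$ induces between the two subtypes. ∎

### The three assertions

Fix $\gamma$. By Lemma 8, there merely exist an object $x'$ and an isomorphism $j:A(\gamma)\to G(x')$. Each goal below is a base proposition, so we may take such a pair. By Lemma 9, there is $(p,q)\in S_\gamma(x')$ with $\Psi(p,q)\simeq j$. That is,
$$q(a\cdot p)\simeq j(a)\qquad\text{for all }a\in A(\gamma).\tag{9}$$

This point is generic. Indeed, by (8) and (9),
$$\Psi(pg,q\cdot g)(a)=q(a\cdot p)\cdot g\simeq j(a)\cdot g.$$
So the map (6), followed by the equivalence $\Psi$, is homotopic to the equivalence (7), followed by precomposition with $j$. Hence (6) is an equivalence.

1. **Projectivity.** We have shown that $S$ merely has a generic point over every $\gamma$. Apply Lemma 7(1).
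2. **Duality.** Evaluation $\mathrm{ev}:A\to G^S$ satisfies $\mathrm{ev}(a)(p,q)=q(a\cdot p)\simeq j(a)$. By Lemma 7(2), it is an equivalence at $\gamma$.
3. **Constancy.** We have $\mathsf N=D(\Delta T\mathbb N)$. The equivalences $\tau:T\mathbb N\to\mathsf N(x)$ commute with restriction, so every restriction map of $\mathsf N$ is an equivalence. The constant map satisfies $\mathrm{const}(n)(p,q)=n\cdot p$. By Lemma 7(2), it is an equivalence at $\gamma$.

The maps in items 2 and 3 are thus levelwise equivalences between modal types. By Theorem A(1), they are equivalences. ∎

## 7. Agreement with the original construction

An element of $D\Gamma$ is determined by its values on full words that end in an identity. Grouping these words by length gives the weighted limit of [CHS, §4.2], and the second equation in (3) gives its face conditions. So $D$ is their cobar operation up to strict isomorphism, and $\mathcal M$ is their model.

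Their generic model is $D$ applied to the presheaf represented by the free model on one generator. Evaluation at the generator is a levelwise equivalence from that presheaf to $G_0$, so it induces an equivalence with our $G$. On both sides the operations at stage $x$ are those of $M_x$. By Lemma 3, this equivalence is an isomorphism of models.

The further steps that [CHS] take from earlier work therefore apply unchanged. These are the passage to sheaves by nullification, as in [CCH], and the construction of higher inductive types with strict computation rules for suitable $T$, as in [CHM, CRS].
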